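\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\tr}{Tr}

\title{Local vectors and pure states at finite resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and van Suijlekom showed that the pure states of the operator
system of the relation $d(x,y)<\eps$ on a metric measure space correspond
bijectively to the vector states with $\eps$-connected support. We give
a short proof, based on the rank-one operators $\kb{f}$ with $f$
concentrated on a set of diameter less than $\eps$.

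These operators span a dense subspace, on which one application of the
Hahn--Banach theorem represents every state by a density operator. An
$\eps$-connected vector state is then singled out among all density
operators by the operators $\kb{f}$ on which it vanishes. This gives
purity and injectivity together.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we return to the pure state space of a metric space at
finite resolution. If points at distance less than $\eps$ cannot be told
apart, one is led to the tolerance relation
$\cR_\eps=\{(x,y):d(x,y)<\eps\}$. Connes and van Suijlekom \cite{CS22}
attach to it an operator system $E(\cR_\eps)$ of compact operators on
$L^2(X)$. Their main result \cite[Theorem 4.18]{CS22} is that restriction
to $E(\cR_\eps)$ is a bijection from the vector states with
$\eps$-connected support onto the pure states.

Their proof has three parts. Pure states are extended to the compact
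operators by means of norm-defining approximate order units, Werner's
unitization, Arveson's extension theorem and the Krein--Milman theorem;
to apply these, $E(\cR_\eps)$ is written as a direct limit over finite
partial partitions. Purity is reduced, through the same partitions, to a
classification for finite sets. Injectivity is proved separately, by
comparing phases almost everywhere.

We replace these by one device. Call a vector $f$ \emph{local} if it
lives on an open set of diameter less than $\eps$, and test every state
on the operators $\kb{f}$. Finitely many local vectors always lie in the
range of a projection in $E(\cR_\eps)$, which is enough to extend states
by the Hahn--Banach theorem. If $\xi$ has $\eps$-connected support, the
only density operator that annihilates all local vectors orthogonal to
$\xi$ is $\kb{\xi}$. This condition passes to the terms of a convex
combination, so it yields purity as well as injectivity, and it shows
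that the extension is unique even among mixed states. Besides elementary
measure and Hilbert space theory, we use only the Hahn--Banach theorem
and the duality between compact and trace-class operators. No result of
\cite{CS22} is used.

Three ideas are retained from \cite{CS22}: finite-rank projections serve
as order units, a constant of proportionality is carried along
$\eps$-chains, and a vector with disconnected support is split in two.
For finite sets the pure states were also described by D'Andrea, Landi
and Lizzi \cite{DLL22}, and for chordal graphs by Gielen and van
Suijlekom \cite[Section 3.2]{GS22}, who argue on cliques. Our sets of
small diameter play the role of cliques; rank-one operators supported on
squares are used in a measurable setting by Levene, Lin and Todorov
\cite{LLT17}. The matrix version of our uniqueness statement, that the
diagonal and the edges of a connected graph determine a positive rank-one
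matrix with non-zero entries among all positive matrices, is known in
phase retrieval; see Demanet and Jugnon \cite{DJ17}.

\medskip

The paper has two further sections. In Section \ref{sect:prelim} we fix
the setting and describe $E(\cR_\eps)$ by local vectors. In Section
\ref{sect:states} we determine its states (Proposition
\ref{prop:states}) and then its pure states (Theorem \ref{thm:main}).

\section{Preliminaries on the operator system $E(\cR_\eps)$}
\label{sect:prelim}

\subsection{Kernels, states and supports}

Let $(X,d)$ be a metric space with a Borel measure $\mu$ of full support,
and let $\eps>0$. In \cite{CS22} the operator system is constructed from
the pair groupoid with its Haar system, so that $X$ is locally compact
and $\mu$ is a Radon measure. We allow this case, with the Radon product
measure on $X\times X$, and also any $\sigma$-finite $\mu$ on any metric
space. In both cases the following standard property holds.
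\begin{itemize}
\item[($*$)] A square-integrable function on $X$, or on $X\times X$, that
vanishes almost everywhere on each member of a family of open sets
vanishes almost everywhere on their union.
\end{itemize}
For a Radon measure this follows from inner regularity on the
$\sigma$-finite set where the function is non-zero. For $\sigma$-finite
$\mu$ of full support, every family of disjoint balls is countable. So
$X$ and $X\times X$ are separable, and a countable subfamily has the same
union.

We write $H=L^2(X,\mu)$, with inner product linear in the second
variable, and $\cK$ for the compact operators on $H$. A subscript $h$
denotes the self-adjoint part.

\begin{defn}
The operator system $E=E(\cR_\eps)\subseteq\cK$ is the norm closure of
the integral operators with kernel in
$L^2(\cR_\eps)\subseteq L^2(X\times X)$. A \emph{state} on $E$ is a
linear functional of norm one that is non-negative on the positive
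operators in $E$. It is \emph{pure} if it is an extreme point of the set
of states.
\end{defn}

In the Radon case $C_c(\cR_\eps)$ is dense in $L^2(\cR_\eps)$, and the
$L^2$-norm of a kernel dominates its operator norm. Hence $E$ is also the
closure of $C_c(\cR_\eps)$, which is the definition in \cite{CS22}.

The \emph{support} of $\xi\in H$ is the closed set of points that have no
neighborhood on which $\xi$ vanishes almost everywhere. By ($*$), $\xi$
vanishes almost everywhere outside its support. A set $S\subseteq X$ is
\emph{$\eps$-connected} if any two of its points are joined by a finite
chain in $S$ whose consecutive points are at distance less than $\eps$.

\subsection{Local vectors}

Let $\U$ be the family of open subsets of $X$ of diameter less than
$\eps$. If $d(x,y)<\eps$, the union of two small balls around $x$ and $y$
belongs to $\U$. Therefore
\begin{equation}
\label{eq:squares}
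X=\bigcup_{U\in\U}U,\qquad \cR_\eps=\bigcup_{U\in\U}U\times U.
\end{equation}

\begin{defn}
A vector $f\in H$ is \emph{local} if $f\in L^2(U)$ for some $U\in\U$. We
let $\E\subseteq E$ be the linear span of the operators $\kb{f}$ with $f$
local.
\end{defn}

\begin{lma}
\label{lma:local}
\begin{enumerate}
\item The local vectors span a dense subspace of $H$, and $\E$ is dense
in $E$.
\item For every finite set $F$ of local vectors there is an orthogonal
projection $e_F\in\E$ whose range contains $F$.
\end{enumerate}
\end{lma}
\proof
(1) A vector orthogonal to all local vectors vanishes almost everywhere
on each $U\in\U$. A kernel in $L^2(\cR_\eps)$ orthogonal to
$f(x)\overline{f(y)}$ for all local $f$ is, by polarization, orthogonal
to each $L^2(U)\otimes L^2(U)=L^2(U\times U)$. Both are zero by
\eqref{eq:squares} and ($*$).

(2) Let $F=\{f_1,\dots,f_n\}$ with $f_i\in L^2(U_i)$ and $U_i\in\U$. The
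sets $V_j=U_j\setminus\bigcup_{i<j}U_i$ are disjoint, so the spaces
$$
W_j=\operatorname{span}\{1_{V_j}f_1,\dots,1_{V_j}f_n\}\subseteq L^2(U_j)
$$
are mutually orthogonal. Their sum contains $F$ and has a finite
orthonormal basis of local vectors. Let $e_F$ be the projection onto it.
\endproof

\section{State space of $E(\cR_\eps)$}
\label{sect:states}

\subsection{States and density operators}

A \emph{density operator} is a positive operator $\rho$ on $H$ of trace
one. For such a $\rho$, and for $\xi\in H$, we define functionals on $E$
by
$$
\phi_\rho(T)=\tr\rho T,\qquad \omega_\xi(T)=\langle\xi,T\xi\rangle .
$$
On $T=\kb{f}$ their values are $\langle f,\rho f\rangle$ and
$|\langle f,\xi\rangle|^2$.

\begin{prop}
\label{prop:states}
The states on $E$ are exactly the functionals $\phi_\rho$ with $\rho$ a
density operator.
\end{prop}
\proof
Each $\phi_\rho$ is positive and of norm at most one. By Lemma
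\ref{lma:local} the net $(e_F)$ tends strongly to the identity. Hence
$\phi_\rho(e_F)\to1$, and $\phi_\rho$ is a state.

Conversely, let $\phi$ be a state, and consider on $\cK_h$ the continuous
sublinear function
$$
p(T)=\sup_{\|\xi\|\leq1}\langle\xi,T\xi\rangle,
\qquad 0\leq p(T)\leq\|T\|.
$$
If $T\in\E_h$, then $T=e_FTe_F$ for some $F$, so $p(T)e_F-T$ is a
positive element of $E$. It follows that $\phi(T)$ is real and that
$$
\phi(T)\leq p(T)\phi(e_F)\leq p(T).
$$
By density, $\phi\leq p$ on $E_h$. The Hahn--Banach theorem extends
$\phi|_{E_h}$ to a real-linear functional $\psi\leq p$ on $\cK_h$. It is
bounded, so $\psi(T)=\tr\rho T$ for a trace-class operator $\rho$. Since
$p(-T)=0$ for $T\geq0$, we have $\rho\geq0$. Since $p\leq1$ on
finite-rank projections, $\tr\rho\leq1$. Finally
$1=\|\phi\|\leq\tr\rho$.
\endproof

\subsection{Pure states}

The next lemma is where connectedness is used.

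\begin{lma}
\label{lma:rigid}
Let $\xi$ be a unit vector with $\eps$-connected support $S$. If a
density operator $\rho$ satisfies $\langle f,\rho f\rangle=0$ for all
local $f\perp\xi$, then $\rho=\kb{\xi}$.
\end{lma}
\proof
Let $\eta$ be in the range of $\rho$. It suffices to show that
$\eta\in\C\xi$. Since $\rho\geq0$, we have $\rho f=0$, and hence
$\eta\perp f$, for all local $f\perp\xi$. Applied within $L^2(U)$, this
says that for each $U\in\U$ there is a scalar $c_U$ with
$$
\eta=c_U\,\xi\quad\text{almost everywhere on }U.
$$
If $U$ and $U'$ both contain a point $x\in S$, then $\xi$ is not almost
everywhere zero on $U\cap U'$, so $c_U=c_{U'}$. Call this common value
$c(x)$. Two points of $S$ at distance less than $\eps$ lie in a common
$U\in\U$, so they have the same value. Thus $c(x)$ is a constant $c$ on
$S$. Now $\eta=c\,\xi$ almost everywhere on every $U\in\U$, because on a
set $U$ that misses $S$ both sides vanish. By ($*$), $\eta=c\,\xi$.
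\endproof

The pure states of $\cK$ are the vector states, which we identify with
the projections $\kb{\xi}$, $\|\xi\|=1$. As in \cite{CS22}, let
$\mathbb P_\eps(H)$ be the set of those for which $\xi$ has
$\eps$-connected support.

\begin{thm}[Connes--van Suijlekom]
\label{thm:main}
The restriction map $\kb{\xi}\mapsto\omega_\xi$ is a bijection from
$\mathbb P_\eps(H)$ onto the set of pure states on $E(\cR_\eps)$.
\end{thm}
\proof
\emph{Purity and injectivity.} Let $\kb{\xi}\in\mathbb P_\eps(H)$. By
Proposition \ref{prop:states}, $\omega_\xi$ is a state, and any
decomposition of it into two states has the form
$$
\omega_\xi=t\,\phi_\rho+(1-t)\,\phi_\sigma,\qquad 0<t<1,
$$
with density operators $\rho$ and $\sigma$. Evaluate this on $\kb{f}$ for
a local $f\perp\xi$. The left side is zero and both terms on the right
are non-negative, so both vanish. Lemma \ref{lma:rigid} gives
$\rho=\sigma=\kb{\xi}$. Thus $\omega_\xi$ is pure. The case $\rho=\sigma$
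shows that $\kb{\xi}$ is the only density operator restricting to
$\omega_\xi$, and in particular that the map is injective.

\emph{Surjectivity.} Let $\phi$ be a pure state and write
$\phi=\phi_\rho$. Take a unit eigenvector $\xi$ of $\rho$ with eigenvalue
$t>0$. Then $\rho=t\kb{\xi}+(1-t)\sigma$ for some density operator
$\sigma$, so $\phi=\omega_\xi$ by purity.

Suppose that the support of $\xi$ is not $\eps$-connected. Then it is the
union of two non-empty sets $S_1,S_2$ with $d(S_1,S_2)\geq\eps$, which
are necessarily closed, and $\xi=\xi_1+\xi_2$ with $\xi_j=1_{S_j}\xi$. No
$U\in\U$ meets both sets, so every local $f$ is orthogonal to $\xi_1$ or
to $\xi_2$. Hence
$|\langle f,\xi\rangle|^2=|\langle f,\xi_1\rangle|^2+|\langle
f,\xi_2\rangle|^2$, and Lemma \ref{lma:local}(1) gives
$$
\omega_\xi=\omega_{\xi_1}+\omega_{\xi_2}.
$$
If $U\in\U$ meets $S_1$ and $f=1_U\xi$, then
$\langle f,\xi_1\rangle=\|f\|^2>0$ while $\langle f,\xi_2\rangle=0$. The
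same holds with the indices exchanged. So both $\xi_j$ are non-zero and
the states $\|\xi_j\|^{-2}\omega_{\xi_j}$ are distinct. As $\phi$ is
their convex combination with weights $\|\xi_j\|^2$, this contradicts
purity.
\endproof

\begin{rem}
The proof shows in addition that every pure state on $E(\cR_\eps)$ has
exactly one extension to a state on $\cK$. It also applies to any open
tolerance relation $\cR$ on a locally compact Hausdorff space with a
Radon measure of full support. One takes for $\U$ the open sets with
$U\times U\subseteq\cR$, and uses $\cR$-chains in place of $\eps$-chains.
Then \eqref{eq:squares} holds because $\cR$ is open, reflexive and
symmetric. For $S_1$ one takes a chain component of the support and for
$S_2$ the rest; both are relatively open, hence closed. In particular,
the classification for finite sets \cite[Proposition 3.11]{CS22} is a
special case of the argument rather than a step in it.
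\end{rem}

\begin{thebibliography}{9}

\bibitem{CS22}
A.~Connes and W.~D. van Suijlekom.
\newblock Tolerance relations and operator systems.
\newblock {\em Acta Sci. Math. (Szeged)} 88 (2022).
\newblock Statement numbers refer to arXiv:2111.02903.

\bibitem{DLL22}
F.~D'Andrea, G.~Landi and F.~Lizzi.
\newblock Tolerance relations and quantization.
\newblock {\em Lett. Math. Phys.} 112 (2022), 65. arXiv:2112.09698.

\bibitem{DJ17}
L.~Demanet and V.~Jugnon.
\newblock Convex recovery from interferometric measurements.
\newblock arXiv:1307.6864.

\bibitem{GS22}
M.~Gielen and W.~D. van Suijlekom.
\newblock Operator systems for tolerance relations on finite sets.
\newblock arXiv:2207.07735.

\bibitem{LLT17}
R.~H. Levene, Y.-F. Lin and I.~G. Todorov.
\newblock Positive extensions of Schur multipliers.
\newblock arXiv:1511.07049.

\end{thebibliography}

\end{document}
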